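\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\kf}{k_\text{F}}
\newcommand{\ef}{E_\text{F}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Energy and contact of the mass-imbalanced one-dimensional Fermi polaron at zero and finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact results for an impurity of mass $M$ in a one-dimensional gas of fermions of mass $m$ without using integrability. For $M/m\to0$ we prove a closed formula for the polaron free energy. It holds at any temperature and is uniform in the coupling, from arbitrarily strong attraction to infinite repulsion. The resulting contact jumps as a function of the coupling, at low temperature for repulsion and at high temperature for attraction. For every mass ratio, we prove that the contact of an infinitely repulsive impurity is $4m_rp$ at all positive temperatures, where $m_r$ is the reduced mass and $p$ is the pressure. At zero temperature it lies between $4m_rp$ and $8m_rp$, and we also bound the repulsive polaron energy from both sides.
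\end{abstract}

\maketitle

A single impurity in a Fermi sea is among the simplest strongly correlated systems, and its one-dimensional (1D) version is a standard benchmark for many-body methods. Mixtures of different atomic species make the mass of the impurity an experimental parameter. Unequal masses, however, destroy the integrability on which the benchmarks rest.

The short-distance correlations of such a gas are measured by the contact $C$, the weight of the $k^{-4}$ tail of the momentum distribution \cite{Olshanii,Tan}. The adiabatic theorem relates $C$ to the derivative of the free energy with respect to the scattering length \cite{Barth}.

For equal masses, McGuire found the ground state energy by the Bethe Ansatz \cite{McGuire}. Doggen and Kinnunen \cite{Doggen} deduced the exact contact at zero temperature, treated finite temperatures in the T-matrix approximation, and found no phase transition. The exact finite-temperature contact of the repulsive equal-mass polaron was later obtained by Gamayun, Panfil and Sant'Ana \cite{Gamayun} (see also \cite{Patu}). For unequal masses, Giraud and Combescot \cite{Giraud} solved the case $M=\infty$, gave variational results for finite $M$, and noted that the mean-field energy is recovered if $M\to0$ at fixed coupling. At stronger coupling a light particle is expected to trap itself, as electrons do in fluids \cite{Hernandez}. Thomas-Fermi mean-field functionals have been used to describe this for long-range forces, where self-trapping transitions were found \cite{Mysliwy}, and for 1D attractive clusters in vacuum \cite{Tononi}. In those works the functional is an approximation.

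Here we solve the light-impurity limit for both signs of the interaction and all temperatures, by proving matching upper and lower bounds on the many-body free energy. We then determine where the contact is discontinuous. We also extend the infinitely repulsive contact of Refs.~\cite{Doggen,Gamayun} to every mass ratio. The proofs are in the supplementary material.

We set $\hbar=k_B=1$ and place the particles on a ring of length $L$, with Hamiltonian
\begin{equation}
 H=-\frac{\partial_y^2}{2M}+\sum_{j=1}^N\Big[-\frac{\partial_{x_j}^2}{2m}+g\,\delta(x_j-y)\Big].
\end{equation}
Here $g=-1/(m_ra)$, $a$ is the scattering length and $m_r=mM/(m+M)$. The polaron free energy is $F=-T\ln(Z_g/Z_0)$, where $Z_g=\Tr e^{-(H-\mu N)/T}$. At $T=0$ it is the shift $E$ of the lowest eigenvalue. The chemical potential $\mu$ is fixed unless we say that $N$ is. Statements about $L\to\infty$ apply to every limit point. The ideal gas has pressure
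\begin{equation}
 p(\mu)=T\int\frac{dk}{2\pi}\ln\big(1+e^{(\mu-k^2/2m)/T}\big)
\end{equation}
and density $n(\mu)=p'(\mu)$. Without an argument, $p$ and $n>0$ are the bulk values, and $\kf=\pi n$, $\ef=\kf^2/2m$.

We begin with the energy of a light impurity. Let $\sigma$ be the sign of $g$, and define
\begin{align}
 q(s)&=\frac1s\int_0^s n(\mu-\sigma t)\,dt,\nonumber\\
 J(A)&=\int_0^A\sqrt{|q(A)-q(s)|}\,ds,\nonumber\\
 F_*&=\min_{A>0}\Big[g\,q(A)+\sqrt{\frac{2}{M|g|}}\,J(A)\Big].\label{Fstar}
\end{align}
Our main result is that, in the thermodynamic limit at any fixed $m$, $\mu$ and $T\ge0$,
\begin{equation}
 \lim_{M\to0}\ \sup_{g\neq0}\Big|\frac{F}{F_*}-1\Big|=0.\label{main}
\end{equation}
The minimizing $A$ is the strength of the potential that the impurity exerts at the center of its cloud. The gas density there is $n(\mu-\sigma A)$. Equation (\ref{Fstar}) has the scaling form
\begin{equation}
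 F_*=\lambda f(\gamma),\quad \lambda=(m/M)^{1/3},\quad\gamma=g/\lambda,
\end{equation}
and for bounded $|\gamma|$, $|\mu|$ and $T$ we prove that
\begin{equation}
 F=\lambda f(\gamma)+O(\lambda^{2/3}\ln\lambda).\label{rate}
\end{equation}

The function $f$ joins three regimes. For $\gamma\to0$ it gives the mean-field value $gn$. For $\gamma\to+\infty$ the impurity sits in an empty bubble, and
\begin{equation}
 F_*\to\tfrac32(\pi^2p^2/M)^{1/3},\label{bubble}
\end{equation}
which equals $(3m/M)^{1/3}\ef$ at $T=0$. For $\gamma\to-\infty$,
\begin{equation}
 F_*\simeq-\tfrac1{30}(36/\pi^2)^{2/3}(m^2M)^{1/3}g^2.\label{cluster}
\end{equation}
This is the mean-field energy of the largest cluster in Ref.~\cite{Tononi}, which Eq.~(\ref{main}) shows to be asymptotically exact.

The T-matrix theory of Ref.~\cite{Doggen} does not capture this limit. At $T=0$ it reads $E=\int_{|k|<\kf}\frac{dk}{2\pi}\,g/(1-g\Pi_k)$, where $\Pi_k$ is the pair propagator. For $E\le gn<0$ one has $0<g\Pi_k\le|g|\sqrt{M/2|E|}$, which is $O(1/\lambda)$ at fixed $\gamma$. The lowest solution is therefore $gn[1+O(1/\lambda)]$, whereas $f(\gamma)<\gamma n$ for every $\gamma\ne0$.

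For repulsion at $T=0$ we also have bounds that hold for \emph{every} mass ratio. Let $E_\infty$ be the polaron energy at $g=\infty$. With $N$ fixed and $N/L\to n$, for all $a<0$,
\begin{gather}
 E_\infty-2p|a|\le E\le E_\infty,\label{rod}\\
 -\frac32\le\frac{E_\infty}{\ef}-\Big(\frac{3m}{M}\Big)^{1/3}\le\frac12.\label{window}
\end{gather}
The lower bound in (\ref{rod}) is exact to first order in $a$ for $M=m$. The upper bound in (\ref{window}) is attained for $M=\infty$ \cite{Giraud}.

We now turn to the contact,
\begin{equation}
 C=4m_r^2g^2\Big\langle\sum_j\delta(x_j-y)\Big\rangle=4m_r\frac{\partial F}{\partial a},
\end{equation}
whose mean-field value is $C_\text{mf}=4m_r^2g^2n$. At any fixed $\gamma\neq0$ for which the minimizer in Eq.~(\ref{Fstar}) is unique,
\begin{equation}
 \lim_{M\to0}\frac{C}{C_\text{mf}}=\frac{3\gamma q(A)-f(\gamma)}{2\gamma n}.\label{contact}
\end{equation}
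Where two minimizers coexist, this function of $\gamma$ jumps. We prove the following.

(i) For repulsion at $T=0$ there is exactly one jump. At this coupling the central density of the optimal profile drops from a positive value to zero, so the bubble opens in a first-order transition.

(ii) For repulsion, a jump persists for small positive $T/\mu$. There is none if $\mu\le T$.

(iii) For attraction there is no jump if $\mu\ge-T/2$, which includes $T=0$. There is at least one if $\mu/T$ is sufficiently negative.

Heating at fixed density thus removes the transition on the repulsive side and creates one on the attractive side. These jumps belong to the limit $M\to0$, and we claim no singularity at finite $M$.

At infinite repulsion the contact can be found for any $M$. Let $C_\infty$ be the limit of $C$ as $g\to\infty$ at fixed $N\ge2$ and $L$. Let $U$ be the mean energy in the center-of-mass frame at $g=\infty$, and put $P=2U/L$. For $T>0$,
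\begin{equation}
 \Big|\frac{C_\infty}{4m_rP}-1\Big|\le2\exp\Big[-\frac{m^2L^2T}{2(Nm+M)}\Big].\label{finite}
\end{equation}
Taking the thermodynamic limit next gives $P\to p$, so that
\begin{equation}
 C_\infty=4m_rp\qquad(T>0).\label{wall}
\end{equation}
For $M=m$ this agrees with Ref.~\cite{Gamayun}. In the ground state with a closed shell (odd $N$), the same order of limits gives
\begin{equation}
 4m_rp\le C_\infty\le8m_rp\qquad(T=0).\label{wall0}
\end{equation}
The static impurity \cite{Giraud} has the lower value. Equal masses give the upper value, $C_\infty/\pi\kf^3=4/3\pi^2$ \cite{Doggen}. The result of Doggen and Kinnunen is therefore the maximum of $C_\infty/m_rp$ over all mass ratios.

In conclusion, the 1D Fermi polaron has a third solvable limit besides $M=m$ and $M=\infty$. In it, the energy and contact follow from the ideal gas equation of state at any temperature, and first-order transitions appear. The infinitely repulsive contact at $T>0$ is fixed by the pressure for all masses. The exact energy at intermediate mass ratio and finite coupling remains unknown, and we do not expect the error term in Eq.~(\ref{rate}) to be optimal.

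\begin{thebibliography}{99}
\bibitem{Olshanii} M. Olshanii and V. Dunjko, Phys. Rev. Lett. \textbf{91}, 090401 (2003).
\bibitem{Tan} S. Tan, Ann. Phys. \textbf{323}, 2952 (2008); \textbf{323}, 2971 (2008).
\bibitem{Barth} M. Barth and W. Zwerger, Ann. Phys. \textbf{326}, 2544 (2011).
\bibitem{McGuire} J. B. McGuire, J. Math. Phys. \textbf{6}, 432 (1965); \textbf{7}, 123 (1966).
\bibitem{Doggen} E. V. H. Doggen and J. J. Kinnunen, arXiv:1304.0918.
\bibitem{Gamayun} O. Gamayun, M. Panfil and F. T. Sant'Ana, Phys. Rev. A \textbf{106}, 023305 (2022).
\bibitem{Patu} O. I. P\^a\c{t}u and A. Kl\"umper, arXiv:1512.07485.
\bibitem{Giraud} S. Giraud and R. Combescot, Phys. Rev. A \textbf{79}, 043615 (2009).
\bibitem{Hernandez} J. P. Hernandez, Rev. Mod. Phys. \textbf{63}, 675 (1991).
\bibitem{Mysliwy} K. My\'sliwy and K. Jachymski, arXiv:2310.04351.
\bibitem{Tononi} A. Tononi, J. Givois and D. S. Petrov, arXiv:2205.01018.
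\bibitem{Bogomolny} E. B. Bogomolny, Sov. J. Nucl. Phys. \textbf{24}, 449 (1976).
\bibitem{LiebThomas} E. H. Lieb and L. E. Thomas, Commun. Math. Phys. \textbf{183}, 511 (1997).
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. \textbf{28}, 525 (1975).
\bibitem{Grisvard} P. Grisvard, \textit{Elliptic Problems in Nonsmooth Domains} (Pitman, 1985), Theorem 3.2.1.2.
\bibitem{ARS} J. Agerskov, R. Reuvers and J. P. Solovej, arXiv:2203.17183.
\bibitem{Brasche} J. Brasche and M. Demuth, J. Funct. Anal. \textbf{219}, 34 (2005).
\bibitem{Volosniev} A. G. Volosniev \textit{et al.}, Nat. Commun. \textbf{5}, 5300 (2014).
\bibitem{Rellich} F. Rellich, Math. Z. \textbf{46}, 635 (1940). For simplices see H. Christianson, Math. Res. Lett. \textbf{26}, 421 (2019).
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}\textbf{SUPPLEMENTARY MATERIAL}\end{center}

\section{Energy from the variational problem}

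Whenever we treat the light impurity we set $2m=1$, so that its kinetic energy is $-\lambda^3\partial_y^2$. Norms without a subscript are $L^2$ norms. Define
\begin{equation}
 f(\gamma)=\inf_{\|u\|=1}\mathcal E[u],\qquad
 \mathcal E[u]=\int_{\mathbb R}\big[|u'|^2+W(|u|^2)\big]dx,\qquad
 W(v)=p(\mu)-p(\mu-\gamma v).\label{functional}
\end{equation}
In this section we show that $\lambda f=F_*$ and find its limits. We will often use $\|u\|_\infty^2\le\|u'\|$ for normalized $u$.

Put $\chi(s)=p''(\mu-\sigma s)$ and $D(s)=\sigma[n-q(s)]$. Then $D(0)=0$, $D(s)=O(1+\sqrt s)$, and
\begin{equation}
 D'(s)=\frac{\sigma[q(s)-n(\mu-\sigma s)]}{s}=\int_0^1t\,\chi(st)\,dt\label{Dprime}
\end{equation}
is continuous and positive. With $s(x)=|\gamma||u(x)|^2$ we have $W=\gamma n|u|^2-sD(s)$. Let $A=\max s$. Completing the square in the manner of Bogomolny \cite{Bogomolny},
\begin{align}
 \mathcal E[u]&=\gamma q(A)+\int\big\{|u'|^2+s[D(A)-D(s)]\big\}dx
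 \ \ge\ \gamma q(A)+|\gamma|^{-1/2}\int|s'|\sqrt{D(A)-D(s)}\,dx\nonumber\\
 &\ge\gamma q(A)+2|\gamma|^{-1/2}J(A)\equiv G(A).\label{square}
\end{align}
The last step holds because $s$ rises from $0$ to $A$ and returns to $0$. Differentiation gives
\begin{equation}
 G'(A)=|\gamma|^{-1/2}D'(A)\big[I(A)-|\gamma|^{3/2}\big],\qquad I(A)=\int_0^A\frac{ds}{\sqrt{D(A)-D(s)}}.\label{Gprime}
\end{equation}
The function $I$ is continuous and positive, it vanishes as $A\to0$, and $I\ge A/\sqrt{D(A)}\to\infty$ as $A\to\infty$. Hence $G$ attains its minimum at a root of $I(A)=|\gamma|^{3/2}$, and this minimum is below $G(0)=\gamma n$.

For such an $A$, take the even solution of $|s'|=2|\gamma|^{1/2}s\sqrt{D(A)-D(s)}$ that decreases strictly from $s(0)=A$. It gives equality throughout (\ref{square}). It is also normalized, since $\int s\,dx=|\gamma|^{-1/2}I(A)=|\gamma|$. Thus $f=\min G$, which is Eq.~(\ref{Fstar}).

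\textit{Weak coupling.} There is a constant $c$ with $D(s)\le cs$, so $\mathcal E[u]\ge\gamma n+\|u'\|^2-c\gamma^2\|u'\|$. Hence $f=\gamma n+O(\gamma^4)$.

\textit{Strong repulsion.} Since $W\le p$, a half sine wave of length $\ell$ gives
\begin{equation}
 f\le f_\infty\equiv\min_\ell\big(\pi^2/\ell^2+p\ell\big)=\tfrac32(2\pi^2p^2)^{1/3}.
\end{equation}
As $\gamma\to\infty$, the condition $I(A)=\gamma^{3/2}$ forces $A\to\infty$. Then $Aq(A)\to p$. Since $Aq(At)\le p/t$, dominated convergence gives $J(A)/\sqrt A\to\int_0^1\sqrt{p/t-p}\,dt=\pi\sqrt p/2$. Therefore $f=[1+o(1)]\,[p\gamma/A+\pi\sqrt{pA/\gamma}]$. The minimum of the last bracket over $A/\gamma$ is $f_\infty$, which proves Eq.~(\ref{bubble}).

\textit{Strong attraction.} Rescaling lengths gives, for $\gamma<0$,
\begin{equation}
 f(\gamma;\mu,T)=\gamma^2f(-1;\mu/\gamma^2,T/\gamma^2),\label{scaling}
\end{equation}
and the same identity holds for $F/\lambda$. As $(\mu,T)\to(0,0)$, $n(\mu+s)$ tends to $\sqrt s/\pi$ uniformly in $s\ge0$. So $W(v)/v$ converges uniformly, and $f(\gamma)/\gamma^2\to f(-1;0,0)$. The argument above applies at $\mu=T=0$ with $q=D=2\sqrt s/3\pi$ and $J=\frac8{15}(2/3\pi)^{1/2}A^{5/4}$. Minimizing $G$ gives $f(-1;0,0)=-\frac1{60}(36/\pi^2)^{2/3}$, which is Eq.~(\ref{cluster}).

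\section{Energy from cell decomposition}

We now prove Eqs.~(\ref{rate}) and (\ref{main}). The plan of localizing the particle and then coarse-graining the medium follows the treatment of the Fr\"ohlich polaron by Lieb and Thomas \cite{LiebThomas}. Bubble asymptotics for classical static obstacles are due to Donsker and Varadhan \cite{DV}.

Let $|\gamma|,|\mu|,T\le\Lambda$ and let $\lambda$ be large. The letter $c$ denotes constants that depend only on $\Lambda$. We write the proof for $T>0$. For $T=0$, replace each $-T\ln\Tr e^{-X/T}$ by the lowest eigenvalue of $X$.

The function $W$ is concave and $W(0)=0$. With $\nu_+=\max(\nu,0)$ we have $0\le p'(\nu)\le c(1+\sqrt{\nu_+})$ and $p(\nu)\le\frac2{3\pi}\nu_+^{3/2}+c$. It follows that
\begin{equation}
 |W(v)|+v|W'(v)|\le c(v+v^{3/2}),\qquad\mathcal E[u]\ge\tfrac12\|u'\|^2-c,\qquad|f|\le c.\label{coercive}
\end{equation}

On an interval of any length $b$ the one-particle levels are $(\pi j/b)^2$, with $j\ge1$ for Dirichlet and $j\ge0$ for Neumann conditions. Comparing these monotone sums with integrals, the grand potentials at chemical potential $\nu$ obey
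\begin{equation}
 -bp(\nu)-\nu_+-T\le\Omega_\text{Neu}\le\Omega_\text{Dir}\le-bp(\nu)+\nu_++T.\label{cell}
\end{equation}
Periodic conditions lie between the two. For $L\to\infty$ this gives
\begin{equation}
 Z_0=L\,(T/4\pi\lambda^3)^{1/2}\,e^{[Lp+O(1)]/T}.\label{Z0}
\end{equation}

Choose a box length $R\in[\lambda^{7/6},2\lambda^{7/6}]$ and a cell length $b\in[\lambda^{1/2},2\lambda^{1/2}]$ so that $L/R$ and $R/b$ are integers. Put $K=R/\lambda$ and $h=b/\lambda$. Then $1\le hb\le4$, and $\lambda/K^2$, $\lambda Kh$ and $R/b$ are all $O(\lambda^{2/3})$. The functions $\xi_j(x)=\cos[\pi(x-jK/2)/K]$, cut off at $|x-jK/2|=K/2$, satisfy $\sum_j\xi_j^2=1$ and $\sum_j\xi_j'^2=\pi^2/K^2$.

\textit{Upper bound.} Given a normalized $u$, let $r_j=\|\xi_ju\|^2$ and $u_j=\xi_ju/\sqrt{r_j}$. Concavity of $W$ gives $\sum_jr_j\mathcal E[u_j]\le\mathcal E[u]+\pi^2/K^2$. Hence there is a normalized $u$, supported in $[0,K]$, with $\mathcal E[u]\le f+2\pi^2/K^2$. By (\ref{coercive}), $\|u'\|\le c$.

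Put the impurity in the state $\lambda^{-1/2}u(y/\lambda)$ or in one of its $L/R$ disjoint translates. The fermions then feel the potential $V(x)=\gamma|u(x/\lambda)|^2$. Let $\Omega[V]$ be their grand potential. Peierls' inequality gives
\begin{equation}
 Z_g\ge(L/R)\,e^{-(\lambda\|u'\|^2+\Omega[V])/T}.
\end{equation}
Insert Dirichlet walls at the ends of the $R/b$ cells of $[0,R]$, and replace $V$ by its maximum on each cell. Both steps raise $\Omega$. The total variation of $V$ is at most $2|\gamma|\|u'\|\le c$, so (\ref{cell}) yields
\begin{equation}
 \Omega[V]+Lp\le\lambda\int W(|u|^2)\,dx+c\,(b+R/b).
\end{equation}
Divide by (\ref{Z0}) and use $R\le2\lambda^{3/2}$. The result is $F\le\lambda f+c\lambda^{2/3}$.

\textit{Lower bound, step 1: localization.} The map $\Psi\mapsto(\xi_j(y/\lambda)\Psi)_j$ is an isometry into $2L/R$ copies of the problem in which the impurity has Dirichlet conditions on a box of length $R$. It raises the energy by exactly $\pi^2\lambda/K^2$. By the min-max principle,
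\begin{equation}
 Z_g\le(2L/R)\,e^{\pi^2\lambda/K^2T}Z_\text{box}.\label{IMS}
\end{equation}
Next impose Neumann conditions on the fermions at the ends of all cells of the box. This lowers every eigenvalue. The fermions outside the box decouple, and the number $N_i=bn_i$ of fermions in cell $i$ is conserved.

\textit{Step 2: averaging the interaction.} Fix the fermion positions and let $\psi(y)$ be the wave function. For $x$ in cell $i$, $|\psi(x)|^2$ differs from its cell average by at most $2\int_i|\psi\psi'|$. Moreover,
\begin{equation}
 2|g|N_i\int_i|\psi\psi'|\le h\lambda^3\int_i|\psi'|^2+\frac{g^2N_i^2}{h\lambda^3}\int_i|\psi|^2.
\end{equation}
Write $\psi=\lambda^{-1/2}u(y/\lambda)$, and let $v_i$ be the average of $|u|^2$ over the $i$th rescaled cell, which has length $h$. The impurity kinetic energy plus the interaction is then bounded below by the quadratic form
\begin{equation}
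 \mathsf h[u]=\lambda\Big\{(1-h)\|u'\|^2+h\sum_i\big(\gamma n_i-h\gamma^2n_i^2\big)v_i\Big\}.
\end{equation}
This form depends on the fermions only through the numbers $N_i$, so the fermion traces can be taken cell by cell. Let $b(\alpha_i-p)$ be the canonical free energy of $N_i$ free fermions in a Neumann cell, minus $\mu N_i$. Using (\ref{cell}) outside the box,
\begin{equation}
 Z_\text{box}\le e^{(Lp+c)/T}\sum_{\{N_i\}}\Tr\,e^{-(\mathsf h+b\sum_i\alpha_i)/T}.\label{Zbox}
\end{equation}
A grand partition function exceeds each of its terms. Thus (\ref{cell}) implies, for every real $\nu$,
\begin{equation}
 \alpha_i\ge(\nu-\mu)n_i+p(\mu)-p(\nu)-(\nu_++T)/b.\label{legendre}
\end{equation}
The choice $\nu=n_i^2$ gives $\alpha_i\ge n_i^3/2-c$.

\textit{Step 3: comparison with the functional.} We claim that for all $\{N_i\}$ and all normalized $u\in H_0^1(0,K)$,
\begin{equation}
 X\equiv(1-2h)\|u'\|^2+h\sum_i\big[(\gamma n_i-h\gamma^2n_i^2)v_i+(1-h)\alpha_i\big]\ge f-cKh.\label{claim}
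\end{equation}
Indeed, $\gamma^2n_i^2v_i\le n_i^3+\gamma^6v_i^3\le2\alpha_i+c+cv_i^3$, and $h\sum_iv_i^3\le\int|u|^6\le\|u'\|^2$. There are $K/h$ cells, so with $\vartheta=1-3h$,
\begin{equation}
 X\ge(1-ch)\|u'\|^2+h\sum_i(\gamma n_iv_i+\vartheta\alpha_i)-cKh.
\end{equation}
Now use (\ref{legendre}) with $\nu=\mu-\gamma v_i/\vartheta$, followed by (\ref{coercive}) and $1/b\le h$:
\begin{equation}
 \gamma n_iv_i+\vartheta\alpha_i\ge\vartheta W(v_i/\vartheta)-c(1+v_i)/b\ge W(v_i)-ch\big(1+v_i^{3/2}\big).
\end{equation}
Jensen's inequality gives $h\sum_iW(v_i)\ge\int W(|u|^2)$, and $h\sum_iv_i^{3/2}\le\|u'\|^{1/2}$. Hence $X\ge\mathcal E[u]-ch\|u'\|^2-cKh$. By (\ref{coercive}) this is at least $(1-2ch)\mathcal E[u]-cKh$, and (\ref{claim}) follows.

\textit{Step 4: summation.} Equation (\ref{claim}) is the operator inequality
\begin{equation}
 \mathsf h+b\sum_i\alpha_i\ge\lambda(f-cKh)-h\lambda^3\partial_y^2+hb\sum_i\alpha_i.
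\end{equation}
The Dirichlet trace of $e^{h\lambda^3\partial_y^2/T}$ is at most $R\,(T/4\pi h\lambda^3)^{1/2}$. Since $\alpha_i\ge n_i^3/2-c$, each cell contributes $\sum_{N_i}e^{-hb\alpha_i/T}\le cb\,e^{c/T}$. Combining (\ref{Z0}), (\ref{IMS}) and (\ref{Zbox}),
\begin{equation}
 F\ge\lambda f-c\big[\lambda/K^2+\lambda Kh+(R/b)\ln\lambda\big]\ge\lambda f-c\lambda^{2/3}\ln\lambda.
\end{equation}
This proves Eq.~(\ref{rate}).

\textit{Uniformity in the coupling.} Fix $\mu$ and $T$. Both $F/\lambda$ and $f$ are concave and nondecreasing in $\gamma$, vanish at $\gamma=0$, and lie below $\gamma n$. Since $f/\gamma\to n$ at the origin, $f$ has no other zero. Equation (\ref{rate}) therefore gives $F/F_*\to1$ uniformly on $\delta\le|\gamma|\le1/\delta$, for any $\delta>0$. Three ranges remain.

For $|\gamma|\le\delta$, concavity places $F/\lambda\gamma$ and $f/\gamma$ between $n$ and their values at $\gamma=\pm\delta$. Those values are close to $n$ when $\delta$ is small and $\lambda$ is large.

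For $\gamma\ge1/\delta$, monotonicity places $F/\lambda$ between its values at $1/\delta$ and at $\infty$. The former tends to $f(1/\delta)$, which is close to $f_\infty$. The latter is at most $f_\infty+c/\lambda$: repeat the upper bound with the impurity in a hard box of length $\lambda\ell$ and the fermions outside it.

For $\gamma\le-1$, Eqs.~(\ref{scaling}) and (\ref{rate}) give $|F/\lambda-f|\le c\gamma^2\lambda^{-1/3}\ln\lambda$. Here $|f|/\gamma^2$ is bounded away from zero, by $f\le\gamma n$ and Eq.~(\ref{cluster}). This completes the proof of Eq.~(\ref{main}).

\section{Energy from the Dirichlet simplex}

We restore $m$ and take any $M>0$ and fixed $N\ge2$. Let $M_t=Nm+M$, let $Q\in(2\pi/L)\mathbb Z$ be the total momentum, and put $z_j=x_j-y$. Write the wave function as $\exp[iQ(y+m\sum_jz_j/M_t)]\,\phi(z)$, with $\phi$ normalized on the simplex $S=\{0<z_1<\dots<z_N<L\}$. Antisymmetry and periodicity say that $\phi$ vanishes at $z_j=z_{j+1}$ and that
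\begin{equation}
 \mathsf t\phi(z')\equiv\phi(0,z')=e^{i\theta}\phi(z',L),\qquad\theta=\pi(N-1)+mLQ/M_t.\label{glue}
\end{equation}
The energy is
\begin{equation}
 \frac{Q^2}{2M_t}+\mathsf k[\phi]+g\|\mathsf t\phi\|^2,\qquad
 \mathsf k[\phi]=\int_S\Big(\frac1{2m}\sum_j|\partial_j\phi|^2+\frac1{2M}\Big|\sum_j\partial_j\phi\Big|^2\Big).\label{form}
\end{equation}
At $g=\infty$ the internal problem is the Dirichlet problem for $\mathsf k$ on $S$, which does not depend on $Q$. Its lowest eigenvalue is $U$ at $T=0$ and scales as $L^{-2}$. On a bounded convex domain the Dirichlet operator has domain $H^2\cap H_0^1$ \cite{Grisvard}.

A linear change of variables turns this operator into $-\Delta$. Each facet of $S$ is the zero set of the gap between two neighboring particles. In the new metric, the gradients of two different gaps have scalar product $-1/2m$ or $-1/2M$ if the gaps share a particle, and $0$ otherwise. Moving inward along the normal of one facet therefore increases no other gap.

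Let $\Phi>0$ be the Dirichlet ground state, with eigenvalue $\varepsilon$, and let $d$ be the distance to one facet. We claim that
\begin{equation}
 v\equiv\Phi/d-\partial_d\Phi\ge0.\label{darboux}
\end{equation}
The perpendicular from any point of $S$ to the facet stays in $S$, and $\Phi/d$ is the average of $\partial_d\Phi$ along it. As $\Phi\in H^2$, Hardy's inequality gives $v\in H^1$, with $v=0$ on that facet and $v/d\in L^2$. On the other facets $v=-\partial_d\Phi\ge0$. So the negative part $v_-$ is in $H_0^1$. Direct differentiation gives $-\Delta v+2v/d^2=\varepsilon v$. Testing this equation with $v_-$,
\begin{equation}
 \|\nabla v_-\|^2+2\|v_-/d\|^2=\varepsilon\|v_-\|^2\le\|\nabla v_-\|^2,
\end{equation}
so $v_-=0$.

Apply (\ref{darboux}) to the larger simplex $-|a|<z_1<\dots<z_N<L+|a|$, whose lowest eigenvalue is $U'=U(1+2|a|/L)^{-2}$. On the planes $z_1=0$ and $z_N=L$, it bounds the inward conormal derivative of $\Phi$ by $\Phi/(2m_r|a|)=g\Phi/2$. Substitute $\phi=\Phi\cdot(\phi/\Phi)$ in $\mathsf k$ and integrate by parts over $S$:
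\begin{equation}
 \mathsf k[\phi]-U'\|\phi\|^2\ge-\frac g2\big(\|\phi(0,\cdot)\|^2+\|\phi(\cdot,L)\|^2\big).
\end{equation}
This holds for smooth $\phi$ vanishing near the facets $z_j=z_{j+1}$, and extends by density. By (\ref{glue}) the right side is $-g\|\mathsf t\phi\|^2$. The ground state energy at coupling $g$ is therefore at least $U'\ge U-2P|a|$, and it is at most $U$. For equal masses, related comparisons with hard rods appear in \cite{ARS}.

It remains to estimate $U$. Let $e_N(L)=(\pi^2/2mL^2)\sum_{j\le N}j^2$ be the ground state energy of $N$ fermions in a hard box. Then
\begin{equation}
 \min_\ell\Big[\frac{\pi^2}{2M\ell^2}+e_{N-2}(L-\ell)\Big]\le U\le\min_\ell\Big[\frac{\pi^2}{2M\ell^2}+e_N(L-\ell)\Big].
\end{equation}
For the upper bound, put the impurity and the fermions in complementary boxes. For the lower bound, note that each cyclic order of the particles is a separate Dirichlet region. In each region, discard the kinetic energy of the two neighbors of the impurity, which then act as fixed walls.

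As $N/L\to n$, $e_N(L)$ exceeds the free energy of the ring at $T=0$ by $\ef/2$. Also $e_N-e_{N-2}\to2\ef$ and $2e_N/L\to p$. We have $e_N(L-\ell)\ge e_N(L)(1+2\ell/L)$, with a difference that vanishes at fixed $\ell$. Finally, $\min_\ell(\pi^2/2M\ell^2+p\ell)=(3m/M)^{1/3}\ef$. These facts give Eq.~(\ref{window}). They also give $P\to p$, and with it Eq.~(\ref{rod}).

\section{Contact from energy}

We return to the light impurity and to $2m=1$. The quantity $nC/C_\text{mf}$ is the slope of a supporting line of the concave function $F/\lambda$ of $\gamma$. By Eq.~(\ref{rate}) it converges to $f'(\gamma)$ wherever this derivative exists. The one-sided derivatives of $f=\min_AG$ are the extreme values, over all minimizers, of
\begin{equation}
 \partial_\gamma G=q(A)-\frac{G-\gamma q(A)}{2\gamma}=\frac32q(A)-\frac f{2\gamma}.
\end{equation}
This proves Eq.~(\ref{contact}). Because $q$ is strictly monotone, $f'$ jumps exactly when the minimizer is not unique.

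For a given sign of $\gamma$, \emph{there is no jump if and only if $I$ is strictly increasing}. If $I$ is strictly increasing, uniqueness follows from (\ref{Gprime}). Conversely, suppose the minimizer is always unique. It then depends continuously on $|\gamma|$. By $I(A)=|\gamma|^{3/2}$, it is injective and runs from $0$ to $\infty$. So it is an increasing bijection, and $I$ is strictly increasing.

\textit{Absence of jumps.} Suppose that $s\chi'(s)<\chi(s)$ for all $s>0$. Then $\chi(s)/s$ is strictly decreasing, and by (\ref{Dprime}) so is $D'(s)/s$. Hence
\begin{equation}
 I(A)=\int_0^1\Big[\int_t^1\frac{D'(A\tau)}A\,d\tau\Big]^{-1/2}dt\label{Iscaled}
\end{equation}
is strictly increasing. For attraction at $T=0$ the hypothesis is clear, since $\chi=1/(2\pi\sqrt{\mu+s})$.

For $T>0$, write $p''(\nu)=\int\frac{dk}{2\pi}w(k^2-\nu)$ with $w(x)=1/[4T\cosh^2(x/2T)]$. The kernel satisfies $|w'|<w/T$ and decreases with $|x|$. Therefore
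\begin{equation}
 |p'''|<p''/T,\qquad p'''(\nu)\ge0\ \ (\nu\le0),\qquad\nu p'''(\nu)\le\tfrac12p''(\nu)\ \ (\nu>0).
\end{equation}
The last inequality holds because the substitution $k\to\sqrt\nu\,k$ shows that $p''(\nu)/\sqrt\nu$ is decreasing.

For repulsion with $\mu\le T$, the first inequality gives $s\chi'<\chi$ when $s<\mu$, and the second gives it when $s\ge\mu$. For attraction with $\mu\ge-T/2$, put $\nu=\mu+s$. Then $s\le\nu_++T/2$, and the first and third inequalities give $sp'''(\nu)<p''(\nu)$.

\textit{Repulsion at $T=0$.} The variable $\zeta=3q(s)/2n-1$ decreases from $1/2$ to $-1$ as $s$ grows. For $s=\mu(1-t^2)$ with $0\le t\le1$ it equals $t^2/(1+t)$, and for $s\ge\mu$ it equals $\mu/s-1$. The Jacobian $r(\zeta)=-\mu^{-1}ds/d\zeta$ is continuous, with
\begin{equation}
 r=\frac{2(1+t)^2}{2+t},\quad r'=\frac{2(1+t)^3(3+t)}{t(2+t)^3}\quad(\zeta>0),\qquad\qquad r=\frac1{(1+\zeta)^2}\quad(\zeta<0).
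\end{equation}
For $\zeta>0$, $r'$ is positive and behaves as $\frac34\zeta^{-1/2}$ near $0$. It is also decreasing, since $d\ln r'/dt=3/[(1+t)(2+t)]-3/[t(3+t)]<0$.

Let $x$ be the value of $\zeta$ at $s=A$. Up to a positive constant, $I$ equals $\tilde I(x)=\int_0^{1/2-x}r(x+\eta)\eta^{-1/2}d\eta$. For $x\neq0$,
\begin{equation}
 \tilde I'(x)=-\frac{8}{3\sqrt{1/2-x}}+\int_0^{1/2-x}\frac{r'(x+\eta)}{\sqrt\eta}\,d\eta.
\end{equation}
On $(0,1/2)$ this decreases strictly from $+\infty$ to $-\infty$. On $(-1,0)$,
\begin{equation}
 \sqrt{\tfrac12-x}\;\tilde I'(x)=-\frac83+\int_0^{1/2}r'(\zeta)\sqrt{\frac{1/2-x}{\zeta-x}}\,d\zeta-2\sqrt{\tfrac12-x}\int_0^{-x}\frac{d\eta}{(1+x+\eta)^3\sqrt\eta}.
\end{equation}
Both nonconstant terms increase with $x$, and the sum runs from $-\infty$ to $+\infty$.

Thus there are $A_-<\mu<A_+$ such that $I$ increases on $(0,A_-)$, decreases on $(A_-,A_+)$ and increases beyond $A_+$. In particular there is a jump. By (\ref{Gprime}), $G$ has at most two local minima, $A_1\le A_-$ and $A_2\ge A_+$. The derivative of $\sqrt\gamma\,[G(A_2)-G(A_1)]$ with respect to $\gamma^{3/2}$ is $D(A_1)-D(A_2)<0$, so they tie at only one coupling. Since $n(\mu-A_1)>0=n(\mu-A_2)$, statement (i) follows.

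\textit{Jumps at $T>0$.} As $T\to0$ at fixed $\mu>0$, $D'$ converges locally uniformly on $[0,\infty)$ by (\ref{Dprime}). By (\ref{Iscaled}), $I$ converges pointwise. The inequality $I(A_-)>I(A_+)$ therefore survives at small $T/\mu$, which completes (ii).

For attraction set $T=1$ and let $\mu\to-\infty$. Then $\sqrt{4\pi}\,e^{-\mu}D$ converges in $C^1$ on compact sets to the convex function $D_0(s)=(e^s-1)/s-1$. Convexity gives $D_0(A)-D_0(s)\ge D_0(A)(1-s/A)$. The integral $I$ formed from $D_0$ is thus at most $2A/\sqrt{D_0(A)}$, which tends to $0$ as $A\to\infty$. It therefore takes a strictly smaller value at some larger argument. By pointwise convergence, so does $I$ for sufficiently negative $\mu$. This completes (iii).

\section{Contact from pressure}

We use the setting of Eqs.~(\ref{glue}) and (\ref{form}). A state has contact $4m_r^2\|g\,\mathsf t\phi\|^2$. For a Dirichlet function $\phi$, define the inward derivatives $w_0=\partial_1\phi(0,\cdot)$ and $w_L=-\partial_N\phi(\cdot,L)$.

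We first justify the limit $g\to\infty$, by a large-coupling argument of the type used in \cite{Brasche} (see \cite{Volosniev} for trapped gases). Let $R_g=(H_g+1)^{-1}$. Let $B\Xi=(w_0+e^{i\theta}w_L)/2m_r$, evaluated on $R_\infty\Xi$ in each momentum sector. By $H^2$ regularity, $B$ is bounded. Let $(\cdot,\cdot)_1$ be the form $Q^2/2M_t+\mathsf k+1$, and put $\omega=(R_g-R_\infty)\Xi$. Green's formula gives, for every $v$ in the form domain,
\begin{equation}
 (v,\omega)_1+g\langle\mathsf tv,\mathsf t\omega\rangle=\langle\mathsf tv,B\Xi\rangle.\label{green}
\end{equation}
Taking $v=\omega$ yields $\|g\,\mathsf t\omega\|\le\|B\Xi\|$ and $(\omega,\omega)_1\le\|B\Xi\|^2/g$. So $R_g\to R_\infty$ in norm. Since $\mathsf t$ has dense range, (\ref{green}) also shows that $g\,\mathsf tR_g\Xi=g\,\mathsf t\omega$ tends weakly to $B\Xi$. The norm bound makes this convergence strong.

At $T>0$, the contact times $\Tr e^{-H_g/T}$ equals $4m_r^2\|g\,\mathsf tR_gY_g\|_\text{HS}^2$, where $Y_g=(H_g+1)e^{-H_g/2T}$. The operators $Y_g$ converge in norm. Their Hilbert-Schmidt norms converge by dominated convergence, because the eigenvalues of $H_g$ increase with $g$. Hence $Y_g\to Y_\infty$ in Hilbert-Schmidt norm. It follows that $C_\infty$ is the thermal average of $\|w_0+e^{i\theta}w_L\|^2$ over the eigenstates at $g=\infty$. At $T=0$ the same conclusion holds because the ground state at $g=\infty$ is simple.

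Now use Rellich's identity \cite{Rellich}. For a normalized Dirichlet eigenfunction of $-\nabla\cdot\mathsf G\nabla$, with constant matrix $\mathsf G$ and eigenvalue $\varepsilon$, it reads
\begin{equation}
 2\varepsilon=\int_{\partial S}\big[(z-z_*)\cdot\hat\nu\big]\,(\hat\nu\cdot\mathsf G\hat\nu)\,|\partial_{\hat\nu}\phi|^2,
\end{equation}
where $\hat\nu$ is the outer normal and $z_*$ is any point. Here $\mathsf G_{jk}=\delta_{jk}/2m+1/2M$. For $z_*=0$ only the facet $z_N=L$ contributes, and for $z_*=(L,\dots,L)$ only the facet $z_1=0$ does. On both, $\hat\nu\cdot\mathsf G\hat\nu=1/2m_r$. Thus $\|w_0\|^2=\|w_L\|^2=4m_r\varepsilon/L$. For real $\phi$ we obtain
\begin{equation}
 \|w_0+e^{i\theta}w_L\|^2=4m_r\frac{2\varepsilon}L(1+\kappa\cos\theta),\qquad\kappa=\frac{\langle w_0,w_L\rangle}{\|w_0\|\|w_L\|}\in[-1,1].\label{state}
\end{equation}

In the ground state with odd $N$ we have $Q=0$, $\cos\theta=1$ and $w_0,w_L\ge0$. Hence $0\le\kappa\le1$, which proves Eq.~(\ref{wall0}).

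At $T>0$, the momentum $Q$ is statistically independent of the internal state. Equation (\ref{state}) then gives $|C_\infty/4m_rP-1|\le|\langle\cos\theta\rangle|$. Put $\tau=M_tL^2T/2$ and $x=m/M_t\le1/2$. Poisson summation yields
\begin{equation}
 |\langle\cos\theta\rangle|=\frac{\sum_{l\in\mathbb Z}e^{-\tau(l-x)^2}}{\sum_{l\in\mathbb Z}e^{-\tau l^2}}\le2e^{-\tau x^2},
\end{equation}
because $(l-x)^2\ge l^2+x^2$ for $l\le0$ and $(l-x)^2\ge(l-1)^2+x^2$ for $l\ge1$. This is Eq.~(\ref{finite}).

Finally, the canonical partition function at $g=\infty$ is at most its value at $g=0$. It is at least that of an impurity in a unit box with the fermions in the complementary box. The free energy per length therefore tends to that of the ideal gas. By convexity of $\ln Z$ in $1/T$, the energy per length tends to the ideal value $p/2$. The center-of-mass energy is $O(T)$, so $P=2U/L\to p$, and Eq.~(\ref{wall}) follows.

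\end{document}
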